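\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\ea}{\mathfrak{e}_{7(7)}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\volo}{\mathrm{vol}_0}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tA}{\tilde A}
\newcommand{\tF}{\tilde F}
\newcommand{\bo}{\bar\omega}
\newcommand{\bs}{\bar\sigma}
\newcommand{\head}[1]{\vspace{10pt}\noindent{\bf #1}.}

\begin{document}

\begin{center}
{\Large\bf The $D=11$ fluxes of every generalised\\[4pt] Scherk--Schwarz reduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

\begin{quote}
The four-form field strength of $D=11$ supergravity is obtained in closed form for every generalised Scherk--Schwarz reduction to $D=4$ $\cN=8$ supergravity, with all $D=4$ bosonic fields retained. One formula covers all gaugings, and it contains no derivatives along the internal space. The identity behind it also applies to submaximal truncations, to other dimensions and to type II. The internal fluxes are then shown to be derivatives of the scalar potential with respect to the embedding tensor, and the internal curvature to be polynomial in that tensor. Finally, the relation between the Freund--Rubin term and the scalar potential, known on $S^7$, is extended to all closed internal spaces that carry a flux charge.
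\end{quote}

\head{Introduction} Many gaugings of maximal four-dimensional supergravity \cite{dWST} are now known to descend from $D=11$ supergravity \cite{CJS} by consistent truncation. The prototype is the reduction on $S^7$ to the SO(8) gauging \cite{dWN87,NP,dWN13}. It belongs to the class of generalised Scherk--Schwarz reductions \cite{LSW,HS14}, which has been characterised in terms of the embedding tensor \cite{Inverso,HasSak} and also contains gaugings of the trombone symmetry \cite{PicoV}. In all these reductions the metric reads
\begin{equation}\label{metric}
d\hat s^2_{11}=\Delta^{-1}ds_4^2+g_{mn}\,Dy^mDy^n\;,\qquad Dy^m=dy^m+\cA^Mv_M^m\;,\qquad \Delta^{-1}g^{mn}=\cM^{MN}v_M^mv_N^n\;.
\end{equation}
The $y^m$ are coordinates on the internal seven-manifold $Y$, and the $v_M$, $M=1,\dots,56$, are vector fields on it. The $D=4$ fields are the metric $ds_4^2$, the vectors $\cA^M$ and the $\mathrm{E}_{7(7)}/\mathrm{SU}(8)$ scalar matrix $\cM^{MN}$.

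No comparable formula has been available for the flux. The general theory provides the internal potentials, as rational functions of the scalars, and these have to be differentiated case by case. For $S^7$, the complete four-form was given by Varela \cite{Varela}. Its internal part involves the derivative of a sextic polynomial in $\cM$. Godazgar, Godazgar, Kr\"uger and Nicolai \cite{GGKN}, building on \cite{dWN87,NP}, expressed the flux of a general truncation through derivatives of the 56-bein. Kr\"uger \cite{Kruger} found a derivative-free form of $F_{mnpq}$ on $S^7$, using identities of the round sphere, and the recent explicit uplifts of \cite{PilchV} specify the internal flux through its potential. For general gaugings, \cite{Inverso,HasSak} determine the background flux needed to build the reduction, rather than its dependence on the $D=4$ fields. Two questions were raised in \cite{GGKN}. Are the other components of the flux governed by the scalar potential, as the Freund--Rubin term is on $S^7$? Does the $S^7$ relation between that term and the potential hold for other reductions?

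In this article we compute the complete four-form for all these reductions at once. The main step is to show that the internal four- and seven-form fluxes are
\begin{equation}\label{main}
F=-\tfrac1{12}\big(T_{MNP}+4\,T_{MPN}\big)\,\theta^M\wedge\theta^N\wedge\bo^P\;,\quad
\tF=-\tfrac1{42}\big(T_{MNP}+7\,T_{MPN}\big)\,\theta^M\wedge\theta^N\wedge\bs^P\;.
\end{equation}
Here $T_{MNP}=X_{MN}{}^Q\cM_{QP}$ is the embedding tensor with one index lowered by the scalar matrix. The forms $\theta^M$, $\bo^P$ and $\bs^P$, defined below, are algebraic in $\cM$ and in the generalised frame. The full result is (\ref{full}). We then answer the first question of \cite{GGKN} in (\ref{polar}), and the second, for closed $Y$ with a flux charge, in (\ref{master}). The consistency of the truncations and their standard dictionary are taken from the literature, and are stated in the next section.

\head{$D=11$ supergravity in a generalised frame} We normalise the $D=11$ fields as in \cite{Varela}, so that $\hat F_4=d\hat A_3$ and $\hat F_7\equiv\hat*\hat F_4=d\hat A_6-\frac12\hat A_3\wedge\hat F_4$. For generalised geometry we follow \cite{CSW}. A generalised vector on the oriented manifold $Y$ is a sum $W=v+\omega+\sigma+\tau$ in $T\oplus\Lambda^2T^*\oplus\Lambda^5T^*\oplus(T^*\otimes\Lambda^7T^*)$. A metric $g_{mn}$ induces a block-diagonal metric $G_0$ on this space. The algebra $\ea\oplus\mathbb R$ is spanned by a block-diagonal $\mathfrak{gl}(7)\oplus\mathbb R$, by three-forms $a$ and six-forms $\tilde a$, which act as
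\begin{equation}\label{action}
(a+\tilde a)\,W=i_va+\big(a\wedge\omega+i_v\tilde a\big)+\big(ja\wedge\sigma-j\tilde a\wedge\omega\big)\;,
\end{equation}
and by their transposes $a^T$, $\tilde a^T$ with respect to $G_0$. Here $(j\alpha\wedge\beta)(u)=i_u\alpha\wedge\beta$ for a vector $u$. The only non-zero commutator among the forms is $[a,a']=-a\wedge a'$. The generalised Lie derivative is $L_W=\cL_v-d\omega-d\sigma$, with the last two terms acting through (\ref{action}).

Let $K_M(y)=v_M+\omega_M+\sigma_M+\tau_M$ be an $\mathrm{E}_{7(7)}\times\mathbb R^+$ frame, with
\begin{equation}\label{leibniz}
L_{K_M}K_N=-X_{MN}{}^PK_P\;.
\end{equation}
In a generalised Scherk--Schwarz reduction $X$ is constant and equals the embedding tensor, including coupling constants and a possible trombone part. The scalars determine $\Delta$, $g_{mn}$ and the internal potentials $A$, $\tA$ through
\begin{equation}\label{genmetric}
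\cM^{MN}\bar K_M\otimes\bar K_N=\Delta^{-1}G_0^{-1}\;,\qquad \bar K_M\equiv e^{-A-\tA}K_M\;.
\end{equation}
The vector part of $\bar K_M$ is $v_M$, and its two- and five-form parts are
\begin{equation}\label{barred}
\bo_M=\omega_M-i_{v_M}A\;,\qquad \bs_M=\sigma_M-A\wedge\omega_M+\tfrac12A\wedge i_{v_M}A-i_{v_M}\tA\;.
\end{equation}
Since $\det\cM=1$, the determinant of (\ref{genmetric}) shows that $\volo\equiv\Delta^{-1}\vol_g$ does not depend on the scalars.

Indices $M,N,\dots$ will always be raised and lowered with $\cM$, never with the symplectic form. In terms of the one-forms $\theta_M\equiv\Delta\,g_{mn}v_M^n\,dy^m$, three blocks of (\ref{genmetric}) read
\begin{equation}\label{ortho}
\theta^M_m\,v_M^n=\delta_m^n\;,\qquad \theta^M\otimes\bo_M=0\;,\qquad \theta^M\otimes\bs_M=0\;.
\end{equation}
The first of these gives $\theta^M\wedge i_{v_M}\alpha=p\,\alpha$ for any $p$-form $\alpha$.

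Conjugation by $e^{A+\tA}$ turns $L_W$ into the flux-twisted derivative
\begin{equation}\label{twisted}
\bar L_{\bar W}\equiv e^{-A-\tA}L_W\,e^{A+\tA}=\cL_v-\big(d\bo-i_vF\big)-\big(d\bs-i_v\tF+F\wedge\bo\big)\;,
\end{equation}
where $F=dA$ and $\tF=d\tA-\frac12A\wedge F$, with $d$ the exterior derivative on $Y$. The frame $\bar K_M$ obeys (\ref{leibniz}) with $\bar L$ in place of $L$, and with the same $X$.

The result that we import is the following \cite{LSW,HS14,HS13,GGN}. Every solution of the $D=4$ theory with embedding tensor $X$ gives a solution of $D=11$ supergravity with metric (\ref{metric}) and field strengths
\begin{equation}\label{dictionary}
\hat F_4=F+dx^\mu\wedge J_\mu-\cH^M\wedge\bo_M+\dots\;,\qquad \hat F_7=\tF+dx^\mu\wedge\tilde J_\mu+\dots\;.
\end{equation}
In eleven-dimensional expressions, $dy^m$ is always replaced by $Dy^m$. The omitted terms have at least three external legs in $\hat F_4$, and at least two in $\hat F_7$. The $\cH^M$ are the covariant $D=4$ field strengths of the $\cA^M$. The three-form $J_\mu$ and the six-form $\tilde J_\mu$ are the gauge-covariant derivatives of the internal potentials, defined by
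\begin{equation}\label{Jdef}
e^{-A-\tA}\big(\partial_\mu-\cA^M_\mu L_{K_M}\big)e^{A+\tA}=\partial_\mu-\cA_\mu^M\cL_{v_M}+J_\mu+\tilde J_\mu\;.
\end{equation}
These conventions correspond to $\hat A_3=A-\cA^M\wedge\omega_M+\dots$ and $\hat A_6=\tA-\cA^M\wedge(\sigma_M-\frac12A\wedge\omega_M)+\dots$. As it stands, (\ref{dictionary}) requires the internal derivatives of $A$ and $\tA$. We now remove them.

\head{An identity for the fluxes} The argument uses little of the structure above, so we give it for any manifold and any form degree. Let $v_M$ be vector fields that span the tangent space and $\cM^{MN}$ a positive matrix, constant on the manifold. Set $h^{mn}=\cM^{MN}v^m_Mv^n_N$ and $\theta_M=h_{mn}v_M^n\,dy^m$, so that the first relation in (\ref{ortho}) holds. Suppose that $p$-forms $\lambda_M$ and a $(p+2)$-form $\cF$ satisfy
\begin{subequations}\label{hyp}
\begin{align}
&[v_M,v_N]=-X_{MN}{}^Pv_P\;,\label{hypa}\\
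&\cL_{v_M}\lambda_N-i_{v_N}d\lambda_M+i_{v_N}i_{v_M}\cF+R_{MN}=-X_{MN}{}^P\lambda_P\;,\label{hypb}\\
&\theta^M\otimes\lambda_M=0\;,\qquad \theta^M\wedge\theta^N\wedge R_{MN}=0\;,\label{hypc}
\end{align}
\end{subequations}
for some $p$-forms $R_{MN}$ and some functions $X_{MN}{}^P$, which need not be constant. We claim that
\begin{equation}\label{identity}
\cF=-\frac{1}{(p+1)(p+2)}\,\Big(T_{MNP}+(p+2)\,T_{MPN}\Big)\,\theta^M\wedge\theta^N\wedge\lambda^P\;.
\end{equation}

To prove this, define $S\equiv\theta^M\wedge d\lambda_M$. Differentiating $\theta^M\wedge\lambda_M=0$ shows that also $S=d\theta^M\wedge\lambda_M$. Now wedge (\ref{hypb}) with $\theta^M\wedge\theta^N$. In $\cL_{v_M}\lambda_N=v_M^m\partial_m\lambda_N+dv_M^m\wedge i_m\lambda_N$, the second term drops out by (\ref{hypc}), and the first gives $dy^m\wedge\theta^N\wedge\partial_m\lambda_N=-S$. The next two terms of (\ref{hypb}) give $-(p+1)S$ and $(p+1)(p+2)\cF$. Therefore
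\begin{equation}\label{step1}
(p+1)(p+2)\,\cF-(p+2)\,S=-T_{MNP}\,\theta^M\wedge\theta^N\wedge\lambda^P\;.
\end{equation}
The form $S$ is fixed by the bracket of the vector fields. Multiply (\ref{hypa}) by $\theta^M_m\lambda^N$. The term $v_N^k\partial_kv_M^n$ drops out because $\lambda^Nv_N^k=0$, leaving
\begin{equation}
\lambda^N\partial_mv_N^n=-X_{MN}{}^P\,\theta^M_m\,\lambda^N\,v_P^n\;.
\end{equation}
For the same reason $\lambda^N(\partial_mh_{kn})v_N^n=0$, so the index $n$ can be lowered with $h$ inside the derivative. Wedging with $dy^m\wedge dy^k$ then gives
\begin{equation}\label{step2}
S=d\theta_N\wedge\lambda^N=-T_{MNP}\,\theta^M\wedge\theta^P\wedge\lambda^N\;.
\end{equation}
Substituting (\ref{step2}) into (\ref{step1}) proves (\ref{identity}).

In $D=11$ we have $h_{mn}=\Delta g_{mn}$, and (\ref{hypa}) is the vector part of (\ref{leibniz}). By (\ref{twisted}), the two-form part is (\ref{hypb}) with $\lambda=\bo$, $\cF=F$ and $R_{MN}=0$. The five-form part is (\ref{hypb}) with $\lambda=\bs$, $\cF=\tF$ and
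\begin{equation}\label{remainder}
R_{MN}=-\big(d\bo_M-i_{v_M}F\big)\wedge\bo_N-i_{v_N}\big(F\wedge\bo_M\big)\;.
\end{equation}
By (\ref{ortho}), the first term is annihilated by $\theta^N$ and the second by $\theta^M$. Thus (\ref{hypc}) holds, and (\ref{identity}) with $p=2$ and $p=5$ is the result (\ref{main}). No field equation has been used.

\head{The complete embedding} It remains to express the other ingredients through the $D=4$ fields. Wedging (\ref{barred}) with $\theta^M$, and using (\ref{ortho}) and $A\wedge A=0$, we obtain
\begin{equation}\label{potentials}
A=\tfrac13\,\theta^M\wedge\omega_M\;,\qquad \tA=\tfrac16\,\theta^M\wedge\sigma_M\;.
\end{equation}
The metric and the warp factor are found by the method used on $S^7$ in \cite{Varela,Kruger}. The one-forms $\rho_{MN}\equiv\frac12(i_{v_M}\omega_N+i_{v_N}\omega_M)$ do not change when $\omega$ is replaced by $\bo$. By (\ref{genmetric}), the cross terms in their square vanish, and $\rho_{MN\,m}\,\rho^{MN}{}_n=\frac12\Delta^{-2}g^{kl}(g_{kl}g_{mn}-g_{kn}g_{ml})=3\Delta^{-2}g_{mn}$. Contracting with the last equation in (\ref{metric}) isolates $\Delta$, so that
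\begin{equation}\label{direct}
g_{mn}=\tfrac13\,\Delta^2\,\rho_{MN\,m}\,\rho^{MN}{}_n\;,\qquad \Delta^{-3}=\tfrac1{21}\,\rho_{MN}(v_P)\,\rho^{MN}(v^P)\;.
\end{equation}

Next, by (\ref{leibniz}), the operator $\partial_\mu-\cA_\mu^PL_{K_P}$ maps $\cM^{MN}K_M\otimes K_N$ to $D_\mu\cM^{MN}K_M\otimes K_N$, where
\begin{equation}
D\cM^{MN}=d\cM^{MN}+2\,\cA^PX_{PQ}{}^{(M}\cM^{N)Q}
\end{equation}
is the $D=4$ covariant derivative. After conjugation by $e^{A+\tA}$, this is the right-hand side of (\ref{Jdef}) acting on the block-diagonal tensor $\Delta^{-1}G_0^{-1}$. Only $J_\mu$ and $\tilde J_\mu$ produce off-diagonal blocks, and (\ref{action}) gives
\begin{equation}
D_\mu\cM^{MN}v_M^m\,\bo_N=\Delta^{-1}g^{mn}\,i_nJ_\mu\;,\qquad D_\mu\cM^{MN}v_M^m\,\bs_N=\Delta^{-1}g^{mn}\,i_n\tilde J_\mu\;.
\end{equation}
Hence $J_\mu=\frac13D_\mu\cM^{MN}\theta_M\wedge\bo_N$ and $\tilde J_\mu=\frac16D_\mu\cM^{MN}\theta_M\wedge\bs_N$. Finally, $\hat F_4=-\hat*\hat F_7$, so the terms omitted from $\hat F_4$ in (\ref{dictionary}) are minus the duals of the terms displayed in $\hat F_7$. The complete four-form is therefore
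\begin{align}\label{full}
\hat F_4={}&-\tfrac1{12}\big(T_{MNP}+4\,T_{MPN}\big)\,\theta^M\wedge\theta^N\wedge\bo^P+\tfrac13\,D\cM^{MN}\wedge\theta_M\wedge\bo_N-\cH^M\wedge\bo_M\nonumber\\[4pt]
&+\hat*\Big[\tfrac1{42}\big(T_{MNP}+7\,T_{MPN}\big)\,\theta^M\wedge\theta^N\wedge\bs^P-\tfrac16\,D\cM^{MN}\wedge\theta_M\wedge\bs_N\Big]\;.
\end{align}
Together with (\ref{metric}), (\ref{barred}), (\ref{potentials}) and (\ref{direct}), this gives the bosonic uplift of every generalised Scherk--Schwarz reduction to $D=4$. At a point of $Y$ it needs only the values of $v_M$, $\omega_M$ and $\sigma_M$ at that point. The term with four external legs is the Freund--Rubin term,
\begin{equation}\label{Udef}
\hat F_4\supset U\,\vol_4\;,\qquad U=-\Delta^{-2}*_7\tF\;,
\end{equation}
where the $D=11$ orientation is that of $\vol_4\wedge\vol_g$.

For the unit $S^7$, with embedding coordinates $\mu^I$, the index $M$ splits into electric and magnetic antisymmetric pairs, each summed once. The non-zero data are \cite{LSW}
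\begin{equation}\label{S7}
v_{IJ}=\mu_I\partial_J-\mu_J\partial_I\;,\qquad \sigma_{IJ}=*(d\mu_I\wedge d\mu_J)+i_{v_{IJ}}\tA_0\;,\qquad \omega^{IJ}=d\mu^I\wedge d\mu^J\;,
\end{equation}
with the round Hodge star and $d\tA_0=6\,\volo$. The electric $X_{IJ}$ generate SO(8) and the magnetic ones vanish. With these data, (\ref{full}) is a derivative-free replacement for equation (28) of \cite{Varela}. We check the coefficients in two sectors.

The first check works on any $S^d$, with $p=d-2$ and the frame $v_{IJ}$, $\sigma_{IJ}$ of (\ref{S7}), where now $d\tA_0=(d-1)\volo$. Take $\cM^{IJ,KL}=m^{IK}m^{JL}-m^{IL}m^{JK}$, with $m$ positive and unimodular. At a point $\mu$, choose a basis $e_i=(e_0,e_a)$ of $\mathbb R^{d+1}$ with $m=\sum_ie_i\otimes e_i$ and with the $e_a$ tangent to the sphere. Let $e^a$ be the dual one-forms, $\eta_{ij}=e_i\cdot e_j$ and $\nu=\mu\cdot e_0$. In this basis $\cM$ is the identity, $\theta^{0a}=\nu^{-1}e^a$, $\theta^{ab}=0$, $\lambda_{0a}=0$ and $\lambda_{ab}=i_{e_b}i_{e_a}\volo$. The SO$(d+1)$ commutators give
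\begin{equation}\label{Tsphere}
T_{0a,0b,cd}=\eta_{00}(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})\;,\qquad T_{0a,cd,0b}=\eta_{ad}\delta_{bc}-\eta_{ac}\delta_{bd}\;.
\end{equation}
The two contractions in (\ref{identity}) are then $d(d-1)\nu^{-2}\eta_{00}\volo$ and $-(d-1)\nu^{-2}\eta_{aa}\volo$. Since $m\mu=\nu e_0$ and $\eta_{00}+\eta_{aa}=\tr\,m$, we find
\begin{equation}
\cF=\nu^{-2}(\eta_{aa}-\eta_{00})\,\volo=\frac{(\mu\cdot m\mu)\,\tr\,m-2\,\mu\cdot m^2\mu}{(\mu\cdot m\mu)^2}\;\volo\;.
\end{equation}
This is the known flux of the sphere reductions \cite{NVvN,CLP}. It tests $F$ for $d=4$ and $\tF$ for $d=7$.

The second check is to first order in the $S^7$ pseudoscalars. The off-diagonal block of $\cM^{MN}$ then consists of the components of a constant four-form $\phi$ on $\mathbb R^8$. Equation (\ref{potentials}) gives $A=i_{\mu^I\partial_I}\phi$, so that $dA=4\phi$ on the sphere. In (\ref{main}) the first contraction vanishes at this order. The second, by (\ref{Tsphere}) with $\eta_{ij}=\delta_{ij}$, is $-\frac12\phi_{abcd}\,e^a\wedge e^b\wedge e^c\wedge e^d=-12\phi$. Thus $F=4\phi$, as required.

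\head{Fluxes and curvature from the scalar potential} In the normalisation of \cite{Varela}, the $D=4$ potential \cite{dWST} is the quadratic form
\begin{equation}\label{V}
V(X)=\tfrac1{168}\big(T_{MNP}T^{MNP}+7\,T_{MNP}T^{MPN}\big)\;.
\end{equation}
For trombone gaugings, which have no potential, we take (\ref{V}) as the definition of $V$. We write $\delta V[X']\equiv\frac{d}{d\epsilon}V(X+\epsilon X')|_{\epsilon=0}$, at fixed $\cM$.

For constant $W^M$, let $\bar W=W^M\bar K_M=v+\bo+\bs+\bar\tau$, and define an endomorphism $\bX_W$ by $\bX_W\bar K_N=W^MX_{MN}{}^P\bar K_P$. At each point, $\bX_W$ depends only on the value of $\bar W$ there. If the fluxes in (\ref{twisted}) are shifted by a four-form $f$ and a seven-form $\tilde f$ at fixed $\bar K_M$, then $\bX_W$ changes by
\begin{equation}\label{Xprime}
\bX'_W=-i_vf-\big(i_v\tilde f-f\wedge\bo\big)\;.
\end{equation}
Denote the frame components of this tensor by $X'(f,\tilde f)$. We will show that, at every point of $Y$ and for all $f$ and $\tilde f$,
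\begin{equation}\label{polar}
\delta V\big[X'(f,\tilde f)\big]=\Delta^{-1}\big(F\cdot f+\tF\cdot\tilde f\big)\;,
\end{equation}
where the dot is the inner product of forms defined by $g_{mn}$.

Let $\nabla$ be the Levi-Civita connection of $g_{mn}$. Because $\bar K_M$ is an $\mathrm{E}_{7(7)}\times\mathbb R^+$ frame, $\nabla_m\bar K_M=Q_m\bar K_M$ with $Q_m\in\ea\oplus\mathbb R$. Differentiating (\ref{genmetric}) gives $Q_m+Q_m^T=-\partial_m\log\Delta$. Hence
\begin{equation}\label{Q}
Q_m=w_m-\tfrac12\partial_m\log\Delta+\xi_m-\xi_m^T+\tilde\xi_m-\tilde\xi_m^T\;,
\end{equation}
for some $w_m\in\mathfrak{so}(7)$, three-forms $\xi_m$ and six-forms $\tilde\xi_m$. Write $\cL_v=\nabla_v-(\nabla v)$, where $\nabla v\in\mathfrak{gl}(7)$ acts on a vector $u$ as $\nabla_uv$. Then (\ref{leibniz}) and (\ref{twisted}) become
\begin{equation}\label{XQ}
\bX_W=-v^mQ_m+(\nabla v)+\big(d\bo-i_vF\big)+\big(d\bs-i_v\tF+F\wedge\bo\big)\;,
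\end{equation}
and all derivatives on the right-hand side follow from $\nabla_m\bar W=Q_m\bar W$.

Split $\bX_W$ into a block-diagonal part plus $a_W+\tilde a_W+b_W^T+\tilde b_W^T$. Set $\xi=dy^m\wedge\xi_m$ and $\tilde\xi=dy^m\wedge\tilde\xi_m$. If $\bar W$ equals a vector $u$ at the point considered, then $d\bo=dy^m\wedge i_u\xi_m$ and $d\bs=dy^m\wedge i_u\tilde\xi_m$ there. If it equals a two-form $\alpha$, then $d\bs=\xi\wedge\alpha$. Equation (\ref{XQ}) thus gives
\begin{align}\label{comps}
&a_u=-i_u(\xi+F)\;,&&\tilde a_u=-i_u(\tilde\xi+\tF)\;,&&\tilde a_\alpha=(\xi+F)\wedge\alpha\;,\nonumber\\
&b_u=u^m\xi_m\;,&&\tilde b_u=u^m\tilde\xi_m\;,&&\tilde b_\alpha=0\;.
\end{align}
Traces in the $\mathbf{56}$ obey $\tr(a^Ta')=12\,a\cdot a'$ and $\tr(\tilde a^T\tilde a')=12\,\tilde a\cdot\tilde a'$. Indeed, in an orthonormal basis (\ref{action}) shows that $e^{123}$ has $3+6+3$ non-zero entries and $e^{123456}$ has $6+6$, all equal to $\pm1$. Using (\ref{genmetric}) to turn the contraction with $\cM^{MN}$ into a sum over a $G_0$-orthonormal basis, we get
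\begin{equation}
\delta V[X']=\frac1{84\Delta}\sum_W\tr\big[(\bX_W^T+7\,\bX_W)\,\bX'_W\big]=\frac1{7\Delta}\sum_W\Big[(a_W+7b_W)\cdot a'_W+(\tilde a_W+7\tilde b_W)\cdot\tilde a'_W\Big]\;,
\end{equation}
where $a'_W$ and $\tilde a'_W$ are the three- and six-form parts of (\ref{Xprime}). Only vectors and two-forms contribute to the sum. The seven vectors give
\begin{equation}
4(\xi+F)\cdot f-7\,\xi\cdot f+7(\tilde\xi+\tF)\cdot\tilde f-7\,\tilde\xi\cdot\tilde f\;.
\end{equation}
The 21 two-forms give $3(\xi+F)\cdot f$, since three of them have a non-zero wedge product with a given basis four-form. The terms in $\xi$ and $\tilde\xi$ cancel, and (\ref{polar}) follows.

Two choices of $(f,\tilde f)$ make $X'$ independent of the scalars. One is $X'_0(y)\equiv X'(0,\volo)$, because six-forms commute with $e^{A+\tA}$. The other is $X'(f,-A\wedge f)$, for which $e^{A+\tA}\,\bX'_W\,e^{-A-\tA}=-i_vf+f\wedge\omega$. With (\ref{Udef}), equation (\ref{polar}) becomes
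\begin{equation}\label{cubic}
U=-\delta V[X_0']\;,\qquad f\wedge\big(\Delta^{-2}*_7F+U\,A\big)=\delta V\big[X'(f,-A\wedge f)\big]\,\volo\;.
\end{equation}
Both right-hand sides are cubic polynomials in the scalar matrix. On $S^7$, $X_0'$ is, up to a sign fixed by the orientation, the primed embedding tensor of \cite{Varela}, and the first equation is the Freund--Rubin term found there. Equation (\ref{cubic}) extends that expression to all gaugings and to the internal four-form. It is the eleven-dimensional counterpart of the $D=4$ duality between four-form field strengths and derivatives of $V$ with respect to the embedding tensor \cite{BHHHO}.

The same decomposition determines the internal curvature. The identity $\tr\,r|_{\mathbf{56}}=-28\,\tr\,r$ holds for $r\in\mathfrak{gl}(7)$, so the trace of (\ref{XQ}) is
\begin{equation}\label{trace}
\tr\,\bX_W=28\big(v(\log\Delta)-\nabla_mv^m\big)\;,\qquad\text{that is,}\qquad \cL_{v_M}\volo=-\tfrac1{28}X_{MN}{}^N\,\volo\;.
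\end{equation}
The trace of $\bX_u$ over its vector block is $\tr_T\bX_u=\frac72u(\log\Delta)+\nabla_mv^m$. Therefore
\begin{equation}
u(\log\Delta)=\tfrac29\big(\tr_T\bX_u+\tfrac1{28}\tr\,\bX_u\big)\;.
\end{equation}
The vector block itself maps $u'$ to $w_{u'}u-w_uu'$ plus terms in $d\log\Delta$. This fixes $w_m$, in the way that the anholonomy fixes a spin connection. The forms $\xi_m$ and $\tilde\xi_m$ are given by the second line of (\ref{comps}). Thus $Q_m$ is a universal linear function of $\bX$.

Because $X$ is constant, $\nabla_m\bX$ is the natural action of $Q_m$ on $\bX$. Moreover, the curvature of $\nabla$ is $\nabla_mQ_n-\nabla_nQ_m-[Q_m,Q_n]$. By induction, the fluxes, the Riemann tensor of $g_{mn}$ and all their covariant derivatives on $Y$ are universal homogeneous polynomials in $\bX$. Since $|\bX|^2=\Delta\,T_{MNP}T^{MNP}$, there are constants $C_k$ such that
\begin{equation}\label{bounds}
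|\nabla^kF|+|\nabla^k\tF|\le C_k\big(\Delta\,T_{MNP}T^{MNP}\big)^{\frac{k+1}2},\qquad |\nabla^k\mathrm{Riem}|\le C_k\big(\Delta\,T_{MNP}T^{MNP}\big)^{\frac{k+2}2}
\end{equation}
for every gauging, every value of the scalars and every point of $Y$.

\head{The Freund--Rubin term} On $S^7$, the function $U$ is a multiple of $V$ plus a $y$-dependent first derivative of $V$. This was conjectured in \cite{GGKN}, following \cite{NP}, and a relation of this form was obtained in \cite{Varela}. We now let $Y$ be any closed connected manifold with a global frame (\ref{leibniz}) and no trombone gauging, $X_{MN}{}^N=0$. There are two flux charges. One is the de Rham class $[F]$. If this vanishes, so that $F=dC$ globally, the other is the Page charge per unit volume,
\begin{equation}
q=\int_Y\big(\tF+\tfrac12C\wedge F\big)\Big/\int_Y\volo\;.
\end{equation}
Both are independent of the scalars, by (\ref{shift}) below, and $q$ is independent of the choice of $C$.

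For $s\in\ea\oplus\mathbb R$, write $(s\circ X)_{MN}{}^P=s_M{}^QX_{QN}{}^P+s_N{}^QX_{MQ}{}^P-X_{MN}{}^Qs_Q{}^P$. The potential is invariant when E$_{7(7)}$ acts on $X$ and $\cM$ together. Hence, for $\Sigma\in\ea$, the quantity $\delta_\Sigma V\equiv\delta V[\Sigma\circ X]$ is a first derivative of $V$ along the scalar manifold. We will show that, unless both charges vanish, there is a smooth map $\Sigma:Y\to\ea$, independent of the $D=4$ fields, such that
\begin{equation}\label{master}
U=\kappa\,V+\delta_{\Sigma(y)}V\;,\qquad \kappa=\begin{cases}\dfrac3{2q}&\text{if }[F]=0\;,\ q\neq0\;,\\[8pt]0&\text{if }[F]\neq0\;.\end{cases}
\end{equation}

Fix a reference value of the scalars, and with it the frame $\bar K_M$ and the fluxes in $\bar L$. Let $\langle\,\cdot\,\rangle$ denote the average over $Y$ with respect to $\volo$, and let $\simeq$ denote equality modulo the subspace $\ea\circ X$. Consider the deformation $\bar K_M\to\bar K_M+\epsilon\,s_M{}^N(y)\bar K_N$ at fixed fluxes, with $s$ valued in $\ea\oplus\mathbb R$. The structure functions change by $\delta_sX=s\circ X$ plus derivative terms. These terms are linear combinations of the functions $v_Q(s_M{}^N)$, and their coefficients are constant because the generalised Lie derivative is built from E$_{7(7)}$-invariant tensors \cite{CSW}. By (\ref{trace}) the $v_Q$ preserve $\volo$, so the derivative terms have zero average:
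\begin{equation}\label{average}
\langle\delta_sX\rangle=\langle s\rangle\circ X\;.
\end{equation}
We apply this to three choices of $s$. For a three-form $\beta$ and a six-form $\tilde\beta$, acting on the frame with $e^{\beta+\tilde\beta}$ has the same effect on $X$ as keeping the frame and shifting the fluxes by
\begin{equation}\label{shift}
F\to F+d\beta\;,\qquad \tF\to\tF+d\tilde\beta-\beta\wedge F-\tfrac12\beta\wedge d\beta\;.
\end{equation}
This follows from (\ref{twisted}) and $[A,\beta]=-A\wedge\beta$.

First take $s=\tilde\beta$. Then (\ref{average}) gives $\langle X'(0,d\tilde\beta)\rangle\simeq0$. If a function $\varphi$ has zero average, $\varphi\,\volo$ is exact, and so $\langle\varphi X'_0\rangle\simeq0$. Any linear functional that vanishes on $\ea\circ X$ therefore takes a constant value on $X'_0(y)$. In other words,
\begin{equation}\label{const}
X_0'(y)\simeq\langle X_0'\rangle\;,\qquad \langle X'(0,\tilde f)\rangle\simeq\langle X'_0\rangle\int_Y\tilde f\Big/\int_Y\volo\;.
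\end{equation}

Next, suppose that $[F]\neq0$. By Poincar\'e duality there is a closed three-form $\beta$ with $\int_Y\beta\wedge F\ne0$. Taking $s=\beta$ gives $\langle X'(0,\beta\wedge F)\rangle\simeq0$, and (\ref{const}) then gives $X_0'(y)\simeq0$.

Finally, suppose that $F=dC$. By (\ref{shift}), the frame $e^C\bar K_M$ has structure constants $X$ for the fluxes $(0,P)$, where $P=\tF+\frac12C\wedge F$. The components of $X'(0,\tilde f)$ are the same in this frame. Let $s$ be the grading operator, with eigenvalues $0,3,6,9$ on $v,\omega,\sigma,\tau$. It is the sum of $\frac92$ times the identity and an element of $\ea$, so $\langle s\rangle\circ X\simeq\frac92X$. The map $e^{\epsilon s}$ intertwines the derivatives (\ref{twisted}) twisted by $(0,P)$ and by $(0,e^{6\epsilon}P)$. Hence $\delta_sX+6X'(0,P)=0$. Averaging, and using (\ref{const}),
\begin{equation}\label{scaling}
q\,X_0'(y)\simeq-\tfrac34X\;.
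\end{equation}

In both cases of (\ref{master}) we have found that $X_0'(y)+\frac\kappa2X$ lies in $\ea\circ X$. A linear right inverse of the map $\Sigma\mapsto\Sigma\circ X$ then provides a smooth $\Sigma(y)$ with $X_0'(y)=-\frac\kappa2X-\Sigma(y)\circ X$. Inserting this into $U=-\delta V[X_0']$, and using $\delta V[X]=2V$, proves (\ref{master}). If both charges vanish, (\ref{scaling}) says instead that $X\simeq0$. Then $V$ equals one of its own first derivatives, and every vacuum is Minkowski.

For the unit $S^7$, oriented as in (\ref{S7}), we have $q=6$ and $\kappa=\frac14$. At the SO(8) point $V=-24$, so $U=-6$, in agreement with (\ref{Udef}). The coefficient $-\frac1{4g}$ of \cite{Varela} is the value of $\frac3{2q}$ for radius $g^{-1}$ and the opposite orientation. At vacua, relations between the cosmological constant and the flux charges have been derived before, from scaling arguments \cite{GJZ} and from supersymmetry \cite{GMPS}. Equation (\ref{master}) holds for arbitrary values of the scalars.

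\head{Final comments} The constancy of $X$ was needed in our derivations only for (\ref{bounds}) and (\ref{master}). Equations (\ref{main}), (\ref{direct}) and (\ref{polar}) therefore also hold for the submaximal truncations defined by a generalised $G_S$-structure \cite{CJPW}. One takes for $K_M$ a local $G_S$-frame, for $\cM$ the scalar matrix of the truncation, and for $X_{MN}{}^P(y)$ the structure functions of the frame. These are computed once and do not involve the $D=4$ fields.

The identity (\ref{identity}) is not tied to seven internal dimensions either. In the flux-twisted brackets of $\mathrm{E}_{d(d)}$ generalised geometry with $d\le7$, for $D=11$, type IIB \cite{AW} and massive type IIA \cite{CdFPSW}, the $p$-form part has the shape (\ref{hypb}). As in (\ref{remainder}), each term in $R_{MN}$ contains an undifferentiated form component of $\bar K_M$ or $\bar K_N$, so (\ref{hypc}) follows from the block-diagonal form of the generalised metric. Equation (\ref{identity}) thus gives the internal flux associated with each form in the generalised tangent space of these theories, with the sign of the flux fixed by (\ref{hypb}).

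We have only treated the bosonic fields. It would be interesting to use the explicit connection (\ref{Q}) to write the fermionic uplift in a similarly algebraic form.

\end{document}
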